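\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{Schmidt's Game on Fractals without Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Fishman: if $K$ is the
attractor of a finite irreducible family of contracting similarities of $\RN$
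and $\Lambda_1,\Lambda_2,\dots$ are non-singular affine transformations, then
\begin{center}
$K\cap\bigcap_{i=1}^{\infty}\Lambda_i(\BA)$
\end{center}
is winning on $K$ and has the Hausdorff dimension of $K$. Here $\BA$ is the set
of badly approximable vectors.

Both assertions come from copying a finite subset of $K$ into the ball just
played. One player copies a simplex and wins. The other copies a net, which
gives the dimension. We need no measure on $K$, no auxiliary game and no
separation condition.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This note is about the game of W.~M.~Schmidt \cite{S}, played on a fractal with
the badly approximable vectors as target. Recall that these form the set $\BA$
of all $\x\in\RN$ for which
\[
\inf\left\{q^{\frac{N+1}{N}}\,d\Big(\x,\frac{\p}{q}\Big):\
\p\in\mathbb{Z}^N,\ q\in\mathbb{N}^+\right\}>0 .
\]
Let $K$ be the attractor of a finite irreducible family of contracting
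similarities (see section 5). Under the open set condition,
$\dim (K\cap\BA)=\dim K$ was proved in \cite{KW} and in \cite{KTV}. Given
non-singular affine transformations $\Lambda_1,\Lambda_2,\dots$, two further
questions arise:
\begin{enumerate}
\item Is $K\cap\bigcap_i\Lambda_i(\BA)$ a winning set on $K$?
\item Is its dimension still $\dim K$?
\end{enumerate}
L.~Fishman \cite[Corollary 5.4]{Fi} answered both affirmatively, again under the
open set condition. Our purpose is to give a simpler proof of his theorem, in
the following form.

\bigskip

\textsl{Corollary \ref{MAIN}. Let $K$ be the attractor of a finite irreducible
family of contracting similarities of $\RN$. For all sufficiently small
$\alpha>0$ and all non-singular affine transformations
$\Lambda_1,\Lambda_2,\dots$ of $\RN$, the set
\[
\cS=K\cap\bigcap_{i=1}^{\infty}\Lambda_i(\BA)
\]
is $\alpha$-winning on $K$, and $\dim\cS=\dim K$. Every $\alpha$ in Fishman's
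range $0<\alpha<\frac{1}{12}\alpha'$ is allowed.}

\bigskip

The original proof works with the Hausdorff measure on $K$. It relies on the
power law for this measure \cite{H} and on its decay near hyperplanes
\cite{KLW}. The constant $\alpha'$, recalled in proposition \ref{RANGE}, is made
from the constants in those estimates.

The simplest route that we know of in the later literature is that of
Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW}, as streamlined in
\cite[\S2]{DFSU}. One introduces the hyperplane absolute game, proves that $\BA$
wins it, proves that this property survives changes of variables and countable
intersections, and transfers it to Schmidt's game on hyperplane diffuse sets.
One then checks that $K$ is diffuse (\cite{BFS}, or \cite{D} without measures).
Finally, the dimension of a winning set is bounded below by the lower Assouad
dimension of $K$ \cite[Proposition 2.5]{DFSU}, which is identified with $\dim K$
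by \cite{H} or \cite{Fr}. The open set condition has already been removed within
this framework, even for self-conformal sets \cite{HLWY}, so we claim no novelty
for its absence here.

The proof below has no second game, and hence no invariance or transfer
theorem. It uses neither a measure on $K$ nor a second notion of dimension, and
it quotes none of the above results. Its one geometric input is that each small
ball centered in $K$ contains a similar copy of $K$ of comparable size. The
classical ideas that it retains are credited in the acknowledgments.

\bigskip

Section 1 states this copying property and uses it to place one fixed simplex
in every small ball.

\medskip

Section 2 turns the simplex lemma into a rule for choosing a vertex. If all
$N+1$ vertices were close to rational points of small denominator, those points
would span a simplex of positive but impossibly small volume.

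\medskip

In section 3 we see that moving to a good vertex wins the game, for all the
$\Lambda_i$ at once. The rule does not involve the opponent's parameter $\beta$,
and no constant has to be tuned before play begins.

\medskip

In section 4 the opponent copies a net instead of a simplex. This shows that
$K$ is covered by at most $(\alpha\beta)^{-\dim\cS}$ balls of radius $O(\beta)$.
Thus $\dim K\le\dim\cS$, and neither number has to be computed.

\medskip

Section 5 applies all this to attractors.

\subsection*{Notation}

\noindent We write $\mathbb{N}^+=\{1,2,\dots\}$. In a fraction $\p/q$ it is
understood that $\p\in\mathbb{Z}^N$ and $q\in\mathbb{N}^+$.

\medskip
\noindent Euclidean distance is denoted by $d$, closed balls of $\RN$ by
$B(\x,r)$, and the diameter of $U$ by $|U|$.

\medskip
\noindent Hyperplanes are affine, and $\cL^{(\epsilon)}$ is the closed
$\epsilon$-neighborhood of a hyperplane $\cL$.

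\medskip
\noindent An affine transformation $\Lambda$ is always non-singular. By
$\det\Lambda$ and $\|\Lambda\|$ we mean the determinant and the operator norm of
its linear part. A similarity of ratio $\rho>0$ is an affine transformation that
multiplies all distances by $\rho$.

\medskip
\noindent As usual $H^s(F)=\lim_{\delta\to0}\inf\sum_l|U_l|^s$, the infimum
being over countable covers of $F$ with $|U_l|\le\delta$, and $\dim$ is
Hausdorff dimension. Thus $H^s(F)>0$ implies $\dim F\ge s$, and $H^s(F)<\infty$
implies $\dim F\le s$.

\subsection*{Acknowledgments}

The simplex lemma goes back to Davenport and Schmidt; see \cite{S}, \cite{KTV}
and \cite[Theorem 4.1]{Fi}. Sharing the turns among countably many targets is
Schmidt's idea \cite[Theorem 2]{S}. So is reading the opponent's choices as the
digits of a real number, which is also the method of \cite[Theorem 3.1]{Fi}. We
leave gaps between these choices as in \cite[Proposition 2.5]{DFSU}.

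Definition \ref{def:rep} is a special case of a condition of Falconer
\cite[Theorem 4]{Fa}, from whom we also take the idea of copying a net at every
scale. Definition \ref{def:adm} is, up to constants, the hyperplane diffuseness
of \cite{BFKRW}. Diffuseness is tested on finitely many points or pieces in
\cite[\S3]{DFSU} and \cite{D} as well. What we offer is a direct way of joining
these ideas that makes the intermediate theory unnecessary.

\section{Self-reproducing sets}

Throughout, $K$ is a non-empty compact subset of $\RN$.

\begin{defn}\label{def:rep}
The set $K$ is \textbf{self-reproducing} if there are $c,r_*>0$ with the
following property. For every $\x\in K$ and $0<r\le r_*$, some similarity $\psi$
of ratio at least $cr$ satisfies
\[
\psi(K)\subset K\cap B(\x,r/2).
\]
\end{defn}

The next definition singles out the values of $\alpha$ for which the game will
be won.

\begin{defn}\label{def:adm}
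A number $0<\alpha\le\frac14$ is \textbf{admissible} for $K$ if there is $r'>0$
such that, for every $\x\in K$ and $0<r\le r'$, no hyperplane meets all of the
balls
\begin{equation}\label{candidates}
B(\y,2\alpha r),\qquad \y\in K\cap B(\x,r/2).
\end{equation}
\end{defn}

Since $\alpha\le\frac14$, these balls lie in $B(\x,r)$. For a self-reproducing
set, $N+1$ of them are enough.

\begin{lemma}\label{GEO}
If $K$ is self-reproducing and lies in no hyperplane, then every sufficiently
small $\alpha>0$ is admissible for $K$.
\end{lemma}

\begin{proof}
Choose affinely independent points $\bv_0,\dots,\bv_N\in K$. Affine independence
is an open condition, so for some $\epsilon>0$ no hyperplane meets all the balls
$B(\bv_j,\epsilon)$. The same is then true of their images under any similarity.
If $\alpha\le\min\{\frac14,\frac{c\epsilon}{2}\}$ and $\x,r,\psi$ are as in
definition \ref{def:rep}, the images under $\psi$ contain the balls
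$B(\psi(\bv_j),2\alpha r)$, which are among the balls \eqref{candidates}.
\end{proof}

\section{Simplex lemma}

All the arithmetic is in the following lemma.

\begin{lemma}\label{SIMPLEX}
Let $\Lambda$ be an affine transformation and put
$\kappa=\frac12|\det\Lambda|^{1/N}$. Let $\mathcal{E}$ be a family of subsets of
$B(\x,r)$ such that no hyperplane meets all of them. Then some $E\in\mathcal{E}$
satisfies, for all $\p/q$,
\[
\Lambda(\p/q)\in E\quad\Longrightarrow\quad r\ge\kappa\,q^{-\frac{N+1}{N}} .
\]
\end{lemma}

\begin{proof}
If not, each $E\in\mathcal{E}$ contains a point $\Lambda(\p/q)$ with
$q^{N+1}(2r)^N<|\det\Lambda|$. These points do not lie in one hyperplane, so
$N+1$ of them, say $\bw_j=\Lambda(\p_j/q_j)$ for $0\le j\le N$, are affinely
independent. The integer matrix $P$ with rows $(q_j,\p_j)$ is therefore
non-singular. Divide each row by its $q_j$ and subtract the top row from the
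others. As $d(\bw_j,\bw_0)\le2r$, Hadamard's inequality gives
\[
1\le|\det P|
=q_0\cdots q_N\,\frac{|\det(\bw_1-\bw_0,\dots,\bw_N-\bw_0)|}{|\det\Lambda|}
\le q_0\cdots q_N\,\frac{(2r)^N}{|\det\Lambda|}<1,
\]
a contradiction.
\end{proof}

\section{Schmidt's game}

Fix $0<\alpha,\beta<1$. In \textbf{Schmidt's game} on $K$, players $B$ and $A$
alternately choose balls centered in $K$,
\[
B_1\supset A_1\supset B_2\supset A_2\supset\cdots,\qquad
B_k=B(\x_k,r_k),\quad A_k=B(\y_k,\alpha r_k).
\]
Player $B$ is free to choose $r_1>0$, and $r_{k+1}=\alpha\beta r_k$. The
\textbf{outcome} is the unique point $\z\in K$ common to all these balls. A set
$\cS\subset K$ is \textbf{$\boldsymbol{\alpha}$-winning} on $K$ if for every
$\beta$ player $A$ has a strategy forcing $\z\in\cS$. It is \textbf{winning} on
$K$ if this holds for some $\alpha$.

\begin{remark}
The inclusions may be read in $\RN$ or in the metric space $K$. Our proofs apply
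to both readings: the moves we prescribe satisfy the inclusion in $\RN$, and in
either case $\z$ belongs to every ball played.
\end{remark}

\begin{theorem}\label{WIN}
If $\alpha$ is admissible for $K$, then $K\cap\bigcap_i\Lambda_i(\BA)$ is
$\alpha$-winning on $K$ for any affine transformations
$\Lambda_1,\Lambda_2,\dots$.
\end{theorem}

\begin{proof}
While $r_k>r'$, player $A$ takes $\y_k=\x_k$. Each later turn $k$ is devoted to
$\Lambda_i$, where $k$ is an odd multiple of $2^{i-1}$. At that turn player $A$
applies lemma \ref{SIMPLEX} to $\Lambda_i$ and the balls \eqref{candidates}
inside $B_k$, and takes for $\y_k$ the center of the ball selected. The move is
legal, since $A_k\subset B(\y_k,2\alpha r_k)\subset B_k$.

Let $\z$ be the outcome. Fix $i$, write $\Lambda=\Lambda_i$, and let $\kappa$ be
as in the lemma. The radii $r_k$ at the turns devoted to $\Lambda_i$ form a
geometric progression $t_n=\theta^nt_0$, $n\ge0$, with
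$\theta=(\alpha\beta)^{2^i}$. Given $\p/q$, take the least $n$ for which
$t_n<\kappa q^{-\frac{N+1}{N}}$, and let $k$ be the corresponding turn. By the
choice of $\y_k$, the point $\Lambda(\p/q)$ is outside $B(\y_k,2\alpha t_n)$,
whereas $\z\in B(\y_k,\alpha t_n)$. By minimality, either $n=0$ or
$t_n\ge\theta\kappa q^{-\frac{N+1}{N}}$. Hence
\[
\|\Lambda\|\,d\big(\Lambda^{-1}(\z),\p/q\big)\ge d\big(\z,\Lambda(\p/q)\big)
>\alpha t_n\ge\alpha\min\{t_0,\theta\kappa\}\,q^{-\frac{N+1}{N}} .
\]
The constants do not depend on $\p/q$, so $\z\in\Lambda_i(\BA)$.
\end{proof}

\section{Full Hausdorff dimension}

It is now player $B$ who copies a finite subset of $K$.

\begin{theorem}\label{DIM}
If $K$ is self-reproducing and $\cS\subset K$ is winning on $K$, then
$\dim\cS=\dim K$.
\end{theorem}

\begin{proof}
Let $\cS$ be $\alpha$-winning and put $s=\dim\cS$. For $0<\beta\le\frac12$,
choose a maximal set $\{\bu_0,\dots,\bu_{M-1}\}\subset K$ of points at mutual
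distance at least $3\beta/c$. We claim that
\begin{equation}\label{count}
M\le(\alpha\beta)^{-s}.
\end{equation}
This suffices. Indeed, by maximality $K$ is covered by $M$ balls of diameter
$6\beta/c$, and \eqref{count} gives $M(6\beta/c)^s\le(6/(c\alpha))^s$. Letting
$\beta\to0$ we obtain $H^s(K)<\infty$, so $\dim K\le s$.

To prove \eqref{count} we may assume $M\ge2$. Write $M=(\alpha\beta)^{-\sigma}$;
we must show $s\ge\sigma$. Let player $A$ follow a winning strategy, and let
player $B$ open with a fixed ball of radius $r_1\le r_*$. For each move $A_k$
that can occur, fix a similarity $\psi$ of ratio at least $c\alpha r_k$ with
$\psi(K)\subset K\cap B(\y_k,\alpha r_k/2)$. Since $r_{k+1}\le\alpha r_k/2$,
the balls
\[
B(\psi(\bu_j),r_{k+1}),\qquad 0\le j<M,
\]
are legal replies to $A_k$. Their centers are at least
$c\alpha r_k\cdot3\beta/c=3r_{k+1}$ apart, so the balls themselves are at least
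$r_{k+1}$ apart.

A sequence $\omega=(\omega_1,\omega_2,\dots)$ of digits in $\{0,\dots,M-1\}$ now
determines a play, in which player $B$ answers $A_k$ with ball number
$\omega_k$. Let $\z(\omega)\in\cS$ be its outcome, and put
$g(\omega)=\sum_k\omega_kM^{-k}$. If $\omega$ and $\omega'$ first differ in
place $k$, their plays agree up to $A_k$ and then enter different balls. Hence
$d(\z(\omega),\z(\omega'))\ge r_{k+1}$, and
\[
|g(\omega)-g(\omega')|\le M^{-(k-1)}=(r_{k+1}/r_2)^{\sigma}
\le r_2^{-\sigma}\,d\big(\z(\omega),\z(\omega')\big)^{\sigma}.
\]
If $\{U_l\}$ is a countable cover of $\cS$, the sets
$\{g(\omega):\z(\omega)\in U_l\}$ therefore have diameters at most
$r_2^{-\sigma}|U_l|^\sigma$. They cover $[0,1]$, so their diameters add up to at
least $1$. Thus $H^\sigma(\cS)\ge r_2^\sigma>0$, and $s\ge\sigma$.
\end{proof}

\section{Application to self-similar sets}

Let $\phi_1,\dots,\phi_m$ be \textbf{contracting} similarities of $\RN$, that
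is, similarities of ratio less than $1$. Their \textbf{attractor} \cite{H} is
the non-empty compact set $K$ satisfying
\begin{equation}\label{attractor}
K=\phi_1(K)\cup\dots\cup\phi_m(K).
\end{equation}
The family is \textbf{irreducible} when its members do not all preserve some
non-empty finite collection of proper affine subspaces.

\begin{lemma}\label{COPY}
The attractor $K$ of an irreducible family lies in no hyperplane and is
self-reproducing.
\end{lemma}

\begin{proof}
Since $\phi_i(K)\subset K$, each $\phi_i$ maps the affine span of $K$ into, and
hence onto, itself. By irreducibility this span is $\RN$. In particular $|K|>0$.

Let $\rho$ be the smallest ratio of the $\phi_i$, and take $\x\in K$ and
$0<r\le|K|$. Iterating \eqref{attractor}, we find $i_1,i_2,\dots$ such that the
maps $\psi_n=\phi_{i_1}\circ\dots\circ\phi_{i_n}$ satisfy
$\x\in\psi_n(K)\subset K$ for all $n\ge0$. Take the first $n$ with
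$|\psi_n(K)|\le r/2$. Then $\psi_n(K)\subset K\cap B(\x,r/2)$. Moreover $n\ge1$,
so $|\psi_n(K)|\ge\rho|\psi_{n-1}(K)|>\rho r/2$. Definition \ref{def:rep}
therefore holds with $c=\rho/(2|K|)$ and $r_*=|K|$.
\end{proof}

Fishman expresses his range of $\alpha$ through the constants of an absolutely
friendly measure on $K$. The next proposition serves only to show that this
range is covered, whatever those constants are.

\begin{pro}\label{RANGE}
Let $\mu$ be a finite Borel measure with support $K$, and let $r_0,C,D,a>0$ be
such that
\begin{align*}
\mu\big(B(\x,r)\cap\cL^{(\epsilon)}\big)&<C(\epsilon/r)^a\,\mu(B(\x,r)),\\
\mu\big(B(\x,\tfrac56r)\big)&>D\,\mu(B(\x,r))
\end{align*}
for all $\x\in K$, $0<r\le r_0$, $0\le\epsilon\le r$ and all hyperplanes $\cL$.
Put $\alpha'=(D/C)^{1/a}$. Then every $0<\alpha\le\frac14\alpha'$ is admissible
for $K$.
\end{pro}

\begin{proof}
The first inequality with $\x\in\cL$ and $\epsilon=r$ gives $C>1$, and the
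second gives $D<1$. Hence $\alpha<\frac14$ and $C(4\alpha)^a\le D<1$. By the
first inequality, $\cL^{(2\alpha r)}$ then carries less than the full measure of
$B(\x,r/2)$. So some $\y\in K\cap B(\x,r/2)$ has $d(\y,\cL)>2\alpha r$, which
means that $\cL$ misses $B(\y,2\alpha r)$.
\end{proof}

Fishman's theorem follows.

\begin{cor}\label{MAIN}
Let $K$ be the attractor of a finite irreducible family of contracting
similarities of $\RN$. For all sufficiently small $\alpha>0$ and all affine
transformations $\Lambda_1,\Lambda_2,\dots$ of $\RN$, the set
\[
\cS=K\cap\bigcap_{i=1}^{\infty}\Lambda_i(\BA)
\]
is $\alpha$-winning on $K$, and $\dim\cS=\dim K$. With $\alpha'$ as in
proposition \ref{RANGE}, every $0<\alpha<\frac1{12}\alpha'$ is allowed.
\end{cor}

\begin{proof}
All sufficiently small $\alpha$ are admissible by lemmas \ref{COPY} and
\ref{GEO}, and those below $\frac1{12}\alpha'$ are admissible by proposition
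\ref{RANGE}. Theorem \ref{WIN} shows that $\cS$ is $\alpha$-winning on $K$, and
theorem \ref{DIM} gives $\dim\cS=\dim K$.
\end{proof}

\end{document}
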